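\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\XX}{\mathcal X}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\SG}{c_{\mathrm P}}
\newcommand{\vep}{\varepsilon}

\title[Suprema of additive functionals]{Suprema of additive functionals: the exact reach of
transportation-information inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Transportation-information inequalities give dimension-free deviation bounds for the time average of
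one observable along a Markov process. We determine what is left of these bounds for the supremum
$Z$ over a family of observables.
\\
Under a Poincar\'e inequality, the $L^p$ norm of $Z$ exceeds its mean by a factor of order at most
$p/\log p$, up to an additive logarithmic term.
\\
For independent variables, Talagrand's inequality replaces this factor by a constant. We prove that
for Markov processes $p/\log p$ is optimal. This is so even for reversible diffusions satisfying a
log-Sobolev inequality, with curvature bounded below, and for bounded Lipschitz observables.
Hence none of the Poincar\'e, $W_1I$, $W_2I$ and log-Sobolev inequalities implies Talagrand's
inequality for suprema, or a transportation inequality on path space beyond the order given by
Pinsker's inequality. The examples are diffusions on flat Gaussian bundles over a fixed hyperbolic
surface.
\end{abstract}

\maketitle
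\tableofcontents

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a stationary Markov process with c\`adl\`ag paths in a Polish space $\XX$.
Denote by $\mu$ its invariant law, by $(P_t)$ its semigroup and by $\EE$ its symmetrized Dirichlet
form. For $\nu=f\mu$, the relative entropy and the Fisher-Donsker-Varadhan information are
$$
H(\nu|\mu)=\int f\log f\,d\mu,\qquad I(\nu|\mu)=\EE(\sqrt f,\sqrt f).
$$
Guillin, L\'eonard, Wu and Yao studied the Poincar\'e inequality
$\Var_\mu(g)\le\SG\,\EE(g,g)$, the log-Sobolev inequality $H(\nu|\mu)\le 2c\,I(\nu|\mu)$, and the
transportation-information inequalities
\begin{equation}
W_q(\nu,\mu)^2\le 4c^2\,I(\nu|\mu),\quad\forall\nu, \tag{$W_qI(c)$}
\end{equation}
where $W_q$ is the Wasserstein distance, $q=1,2$. Among their results are the following.

\begin{thm}[{\cite[Sections 2 and 3]{GLWY}}]\label{thm-GLWY}\
\begin{enumerate}[(a)]
\item Under the Poincar\'e inequality, every bounded $u$ with oscillation $\delta(u)$ satisfies
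$$
\pp\Big(\frac1T\int_0^Tu(X_s)\,ds\ge\mu(u)+r\Big)\le\exp\Big(-\frac{Tr^2}{\SG\,\delta(u)^2}\Big),
\quad T,r>0.
$$
\item Under $W_1I(c)$, the same probability is at most $\exp(-Tr^2/4c^2)$ for every $1$-Lipschitz $u$.
\item For the diffusion generated by $\Delta-\nabla V\cdot\nabla$ on a complete connected Riemannian
manifold, the log-Sobolev inequality with constant $c$ implies $W_2I(c)$, $W_1I(c)$ and $\SG\le c$.
\end{enumerate}
\end{thm}

These bounds involve neither the dimension nor a mixing time, but they concern one observable at a
time. A distance between the occupation measure and $\mu$, or the norm of a vector-valued average,
is a supremum over many observables. Let $\UU$ be a countable family of measurable functions with
$|u-\mu(u)|\le b$ for all $u\in\UU$, and put
\begin{equation}\label{eq-Z}
Z_t=\sup_{u\in\UU}\Big|\int_0^t\big(u(X_s)-\mu(u)\big)\,ds\Big|,\qquad Z_T^*=\sup_{t\le T}Z_t .
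\end{equation}
For sums of independent variables, Talagrand's inequality \cite{Tal96} shows that the supremum
exceeds a multiple of its mean by no more than Bernstein's inequality allows for a single
observable. In view of Theorem \ref{thm-GLWY}(a), a weak form of its analogue would be
\begin{equation}\label{eq-Tal}
\|Z_T\|_p\le C\big(\ee Z^*_T+b\sqrt{\SG\,pT}+b\,\SG\,p\big),\quad p\ge2 .
\end{equation}
Inequalities of this type follow from Marton's method, which proves a transportation inequality for
the law of the whole trajectory. That method requires couplings, and its constants involve mixing
times or contraction coefficients.

\subsection*{The main purpose of this paper}
We ask whether functional inequalities on $\XX$ are enough for (\ref{eq-Tal}). The answer is no, and
we find the exact order of the loss.

\begin{thm}\label{thm-main}
There are universal constants $c,C,c_0,p_0>0$ with the following properties.
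\begin{enumerate}[(a)]
\item For every stationary Markov process satisfying the Poincar\'e inequality, every family $\UU$ as
above, and all $T>0$ and $p\ge2$,
$$
\|Z_T^*\|_p\le C\,\frac p{\log p}\,\Big(\ee Z_T^*+b\,\SG\log\Big(p+\frac T{\SG}\Big)\Big).
$$
\item For all $p\ge p_0$ and $T\ge p^4$ there is a diffusion generated by
$\Delta-\nabla V\cdot\nabla$ on a complete connected Riemannian manifold such that
$\mathrm{Ric}+\mathrm{Hess}\,V\ge-1$ and the log-Sobolev inequality holds with constant $c_0$, and
there is a family $\UU$ of $1$-Lipschitz functions with values in $[0,1]$, such that
$$
\|Z_T\|_p\ge c\,\frac p{\log p}\,\Big(\ee Z_T^*+\sqrt{pT}+p+\log(p+T)\Big).
$$
\end{enumerate}
\end{thm}

Thus all the hypotheses of Theorem \ref{thm-GLWY}, together with a lower curvature bound, give no
better factor than the Poincar\'e inequality alone. The same examples show that $Z_T$ can have
variance of order $T^2$, and that the path-space transportation constant can be of order $T^2$. For
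a single observable the variance is at most of order $T$.

The manifolds in (b) have large dimension and an infinite fundamental group. We do not decide
whether (\ref{eq-Tal}) holds with a universal constant for convex potentials on $\rr^n$.

\subsection*{Organization of the paper}
Section 2 proves part (a) of Theorem \ref{thm-main}, in the form of a tail bound. Section 3 constructs
the examples. Section 4 deduces part (b) and the consequences for concentration on path space.

\subsection*{About the literature}
For independent variables, the comparison of the moments of a supremum with its mean goes back to
Hoffmann-J{\o}rgensen \cite{HJ}. The factor $p/\log p$ was found by Johnson, Schechtman and Zinn
\cite{JSZ} for real variables and by Talagrand \cite{Tal89} in Banach spaces. In that setting it
disappears once terms like the last two in (\ref{eq-Tal}) are added \cite{Tal96}. A comparison of
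this kind with a universal constant was recently proved for log-concave vectors by Zhang \cite{Zh}.

For Markov chains, Marton \cite{Mar} obtained transportation inequalities on path space under a
contraction condition, and Samson \cite{Sam} proved Talagrand-type inequalities under uniform mixing.
Djellout, Guillin and Wu \cite{DGW} treated contracting chains and diffusions in general metrics.
Paulin \cite{Pau} gave a bounded-differences inequality in terms of the mixing time. Adamczak
\cite{Ada} and Dedecker and Gou\"ezel \cite{DG} treated geometrically ergodic chains, with constants
depending on regeneration or ergodicity parameters. Under a spectral gap alone, vector-valued bounds
are due to Rao \cite{Rao} and to Naor, Rao and Regev \cite{NRR}. They are expressed through a Gaussian
average or moments of the norm of the observable, rather than through $\ee Z_T$.

To our knowledge neither part of Theorem \ref{thm-main} was known. The proof of (a) combines the
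stopping argument of \cite{HJ} with the expansion of the semigroup around the projection on constants,
which is standard for expander walks (see \cite{Hea,Rao}). The facts about hyperbolic Brownian motion
used in (b) are classical \cite{FLJ}.

\subsection*{Convention and notation}
\begin{enumerate}[-]
\item The process always starts from $\mu$, and $\|\cdot\|_p$ is the norm of $L^p(\pp)$.
\item The letters $c,C$ denote positive universal constants which may change from line to line. In
Section 3 one surface and one closed geodesic on it are fixed once and for all, and constants
depending only on them count as universal.
\item $\Pi f=\mu(f)$ is the projection on constants in $L^2(\mu)$. The Poincar\'e inequality is used
only through its consequence $\|P_t-\Pi\|_{L^2(\mu)\to L^2(\mu)}\le e^{-t/\SG}$.
\end{enumerate}

\section{Poincar\'e inequality implies a Hoffmann-J{\o}rgensen inequality}

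Reversibility is not needed in this section.

\begin{thm}\label{thm-upper}
Assume the Poincar\'e inequality. For all integers $r\ge k\ge48^2$ and all $T>0$,
\begin{equation}\label{eq-tail}
\pp\Big(Z_T^*>16\,r\,\Big[\ee Z_T^*+b\,\SG\log\Big(k+\frac T{\SG}\Big)\Big]\Big)\le k^{-r/2}.
\end{equation}
\end{thm}

\begin{proof}
After rescaling time and the observables, we may assume $\SG=b=1$. For $s\le t$ let $Z(s,t)$ be the
supremum in (\ref{eq-Z}) with the integral taken over $[s,t]$. It is subadditive in the interval,
and $Z(s,t)\le t-s$. Moreover $Z(s,t)\le2Z_T^*$ when $t\le T$. Put
$$
\lambda=8\,\ee Z_T^*,\qquad g=4\log(k+T),\qquad \ell=T/k .
$$
If $\ell\le g$, then $Z_T^*\le kg$ and there is nothing to prove. Assume $\ell>g$, and cut $[0,T]$
into $k$ blocks $I_1,\dots,I_k$ of length $\ell$.

\medskip\noindent$\bullet$ \textsl{Step 1. Large increments inside a block are rare.}
Let $O_j$ be the event that $Z(s,t)>\lambda$ for some $[s,t]\subset I_j$. By stationarity
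$\vep=\pp(O_j)$ does not depend on $j$. Let $S$ be the number of odd $j$ for which $O_j$ occurs.
Distinct odd blocks are at distance at least $g$, so the Markov property bounds the covariance of the
corresponding indicators by $e^{-g}\vep$. Since $ke^{-g}\le1$, we get $\Var(S)\le2\,\ee S$. If
$\vep>0$, the inequalities of Markov and Chebyshev give
$$
\frac34\le\pp\big(Z_T^*\le4\,\ee Z_T^*\big)\le\pp(S=0)\le\frac2{\ee S}\le\frac4{k\vep}.
$$
Therefore $\vep\le6/k$.

\medskip\noindent$\bullet$ \textsl{Step 2. Counting large increments.}
In the block $I_j=[a,a+\ell]$, start from $s_1=a+g$. Given $s_i$, let $t_i$ be the first point $t$ of
$I_j$ of the form $s_i+g,\,s_i+2g,\dots$ such that $Z(s_i,t)>\lambda$, and put $s_{i+1}=t_i+g$. Stop
when no such point exists. Let $N_j$ be the number of points $t_i$ obtained, and let $N=\sum_jN_j$.

By minimality, $Z(s_i,t)\le\lambda+g$ for $s_i\le t\le t_i$. The same bound holds on the last,
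unfinished stretch of the block. Each skipped interval contributes at most $g$. Hence
\begin{equation}\label{eq-count}
Z_T^*\le(k+N)(\lambda+2g).
\end{equation}

\medskip\noindent$\bullet$ \textsl{Step 3. The tail of $N$.}
We claim that for nonnegative integers $r_1,\dots,r_k$ with sum $r\ge1$,
\begin{equation}\label{eq-product}
\pp(N_j\ge r_j\text{ for all }j)\le(12/k)^r .
\end{equation}
For $h\in\{g,2g,\dots\}$ with $h\le\ell$, let $E(h)$ be the event that $h$ is the first multiple of
$g$ with $Z(0,h)>\lambda$. There are at most $T$ such values of $h$. The events $E(h)$ are disjoint
and contained in $O_1$, so $\sum_h\pp(E(h))\le\vep$. The operator
$$
K_hf(x)=\ee_x\big[\mathbf 1_{E(h)}f(X_h)\big]
$$
is a contraction of $L^2(\mu)$, and $\mu(K_h1)=\pp(E(h))$.

Decompose the event in (\ref{eq-product}) according to the lengths $h_1,\dots,h_r$ of the intervals
$[s_i,t_i]$ which it involves, listed in chronological order. These lengths determine the intervals,
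and consecutive intervals are separated by gaps $g_i\ge g$. The corresponding probability is
$$
\mu\big(K_{h_1}P_{g_1}K_{h_2}\cdots P_{g_{r-1}}K_{h_r}1\big).
$$
Write $P_{g_i}=\Pi+R_i$ with $\|R_i\|\le e^{-g}$, and expand into $2^{r-1}$ terms. Each term
factorizes at the occurrences of $\Pi$. A factor containing a single operator $K_h$ equals
$\pp(E(h))$. A factor containing $q\ge2$ such operators has modulus at most
$e^{-g(q-1)}\le e^{-gq/2}$. On summing over $h_1,\dots,h_r$, each index therefore contributes at most
$\max(\vep,Te^{-g/2})\le6/k$. This proves (\ref{eq-product}).

There are at most $2^{r+k}$ choices of $r_1,\dots,r_k$ with sum $r$. For $r\ge k\ge48^2$ we obtain
$$
\pp(N\ge r)\le(48/k)^r\le k^{-r/2}.
$$
On $\{N<r\}$, (\ref{eq-count}) gives $Z_T^*\le2r(\lambda+2g)$, and (\ref{eq-tail}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
Let $k$ be the least integer such that $k\ge48^2$ and $k\log k\ge4p$. Then $k\le Cp/\log p$. Let $Y$
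be $Z_T^*$ divided by $16$ times the bracket in (\ref{eq-tail}). For $r\ge k$ one has
$(r/k)^p\le e^{pr/k}\le k^{r/4}$. Hence
$$
\ee Y^p\le k^p+\sum_{r\ge k}(r+1)^pk^{-r/2}\le k^p+(2k)^p\sum_{r\ge k}k^{-r/4}\le(3k)^p .
$$
It remains to note that $\log(k+T/\SG)\le C\log(p+T/\SG)$.
\end{proof}

\section{Log-Sobolev inequality does not imply Talagrand's inequality}

The aim of this section is to prove the following.

\begin{thm}\label{thm-example}
There are universal constants $c_0,C_0,k_0$ such that, for every integer $k\ge k_0$, every $T\ge k^4$
and every $\vep>0$, one can find a complete connected Riemannian manifold $\XX$, a probability measure
$\mu=e^{-V}dx$ with $V$ smooth, and a countable family $\UU$ of $1$-Lipschitz functions
$u:\XX\to[0,1]$ with the following properties.
\begin{enumerate}[(a)]
\item $\mathrm{Ric}+\mathrm{Hess}\,V\ge-1$, and the log-Sobolev inequality holds with constant $c_0$.
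\item $\mu(u)\le\vep$ for every $u\in\UU$.
\item For the stationary diffusion generated by $\Delta-\nabla V\cdot\nabla$,
\begin{equation}\label{eq-example}
\ee Z_T^*\le C_0\,\frac Tk\qquad\text{and}\qquad\pp(Z_T\ge T-1)\ge k^{-3k}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remarks}\
\begin{enumerate}[(i)]
\item By (b), each single integral $\int_0^T(u(X_s)-\mu(u))\,ds$ has $L^p$ norm at most
$2T\vep^{1/p}$, which can be made as small as we wish. The large deviation in (\ref{eq-example}) is
thus not carried by any one observable.
\item The probability $k^{-3k}$ does not depend on $T$. Up to the constant in the exponent, it matches
(\ref{eq-tail}) with $r=k$.
\item Two ideas are combined. In the hyperbolic plane, two geodesics are close along one interval
only, so a rare pattern cannot be inserted into a path without displacing what follows. This gives
(\ref{eq-example}) for hyperbolic Brownian motion, which however has no invariant probability. We
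then pass to a compact quotient and attach a high-dimensional Gaussian fibre. The log-Sobolev constant
stays bounded, while any two points of a trajectory still determine their relative position in the
plane.
\end{enumerate}
\end{remarks}

Let $\hh$ be the hyperbolic plane of curvature $-1$. Fix a closed hyperbolic surface
$\Sigma=\Gamma\backslash\hh$, a bounded fundamental domain $F$, and a closed geodesic of $\Sigma$. The
lifts of this geodesic to $\hh$ are called \emph{axes}. They form a $\Gamma$-invariant family, and the
number of axes meeting a ball is bounded in terms of its radius. Their endpoints are dense in
$\partial\hh$, because $\Gamma$ is cocompact. Throughout the section $k_0$ is large enough, and
\begin{equation}\label{eq-param}
\ell=T/k,\qquad m=\log(kT),\qquad r=T^{2/3}.
\end{equation}
Note that $\ell\ge T^{3/4}\ge r$, $m\le\frac54\log T$ and $\ell e^{-m}=k^{-2}$.

\subsection{Brownian motion follows a random geodesic}
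Let $(\beta_t)$ be the diffusion on $\hh$ generated by $\Delta$, started from a point $x$. It
converges almost surely to a boundary point \cite{FLJ}. Let $\gamma$ be the unit-speed ray from $x$ to
that point, and let $\theta$ be its initial direction. Put
$$
R=\sup_{t\le T}d(\beta_t,\gamma(t)).
$$

\begin{lem}\label{lem-track}
The direction $\theta$ is uniform and independent of $R$. For $T$ large, $\pp(R>r)\le1/T$.
\end{lem}

\begin{proof}
Rotations about $x$ preserve the law of $\beta$, shift $\theta$ and leave $R$ unchanged. This gives the
first assertion.

For the second, use the upper half-plane with $x=i$, and condition on convergence to $\infty$. This is
the Doob transform by the Poisson kernel $y$. Then $\gamma(t)=ie^t$ and $\beta_t=x_t+iy_t$, where
$$
y_t=e^{t+\sqrt2W_t},\qquad x_t=\sqrt2\int_0^ty_s\,dW'_s,
$$
and $W,W'$ are independent standard Brownian motions. Moreover
$$
d(\beta_t,\gamma(t))\le\sqrt2\,|W_t|+2\log(1+e^{-t}|x_t|).
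$$
Outside an event of probability at most $Ce^{-cT^{1/5}}$, one has $|W_t|\le T^{3/5}$ on $[0,T+1]$.
Given such a path $W$, Doob's inequality yields
$$
\ee\Big[\sup_{t\le j}x_t^2\,\Big|\,W\Big]\le4\,e^{2j+3T^{3/5}},\qquad j=1,\dots,\lceil T\rceil .
$$
By Markov's inequality and a union bound, $\sup_{t\le T}e^{-t}|x_t|\le e^{2T^{3/5}}$ except with
conditional probability at most $CTe^{-T^{3/5}}$. On the remaining event $R\le CT^{3/5}\le r$.
\end{proof}

\subsection{Rare patterns along geodesics}
Call a geodesic segment of length $T$
\begin{itemize}
\item \emph{marked} if each of its subsegments of length $2\ell$ contains a piece of length $m$ lying
within distance $2$ of some axis;
\item \emph{plain} if it has no piece of length $m-2$ lying within distance $3$ of an axis.
\end{itemize}
Both properties are invariant under $\Gamma$.

\begin{lem}\label{lem-marks}
Let $\gamma$ be the ray from any $x\in\hh$ in a uniform direction $\theta$, restricted to $[0,T]$. Then
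$$
\pp(\gamma\text{ is not plain})\le C/k,\qquad\pp(\gamma\text{ is marked})\ge(c/k^2)^k .
$$
\end{lem}

\begin{proof}
For $s\ge0$, divide the circle of directions into $2^j$ equal arcs, where $j$ is the least integer
with $2\pi2^{-j}\le e^{-s}$. Choose these partitions nested, and let $\GG_s$ be the $\sigma$-field
generated by the one at time $s$. Its atoms have length between $e^{-s}/2$ and $e^{-s}$. Two rays in
the same atom stay within distance $e^{-s}\sinh s\le1/2$ of each other up to time $s$.

Let $M_a(s,h)$ be the event that $\gamma([s,s+h])$ lies within distance $a$ of a single axis. We first
show that, for some universal $s_0$ and all $s,h\ge0$,
\begin{equation}\label{eq-marks}
\pp\big(M_3(s,h)\,\big|\,\GG_s\big)\le Ce^{-h},\qquad
\pp\big(M_1(s+s_0,h)\,\big|\,\GG_s\big)\ge ce^{-h}.
\end{equation}
Fix an atom $J$ of $\GG_s$, and let $z$ be the position at time $s$ of its central ray.

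\medskip\noindent$\bullet$ \textsl{Step 1. The upper bound in (\ref{eq-marks}).}
On $J\cap M_3(s,h)$ the axis passes within distance $4$ of $z$, so there are boundedly many choices for
it. Fix one, and let $z'$ be its point nearest to $z$. By the triangle inequality, $\gamma(s+h)$ is
within distance $C$ of one of the two points of the axis at distance $h$ from $z'$. The directions for
which $\gamma(s+h)$ belongs to a given ball of radius $C$ have measure at most $C'e^{-s-h}$. Dividing
by the length of $J$ gives the bound.

\medskip\noindent$\bullet$ \textsl{Step 2. The lower bound in (\ref{eq-marks}).}
The rays in the middle third of $J$ end in an arc of $\partial\hh$. Seen from $z$, this arc subtends
an angle at least $c$, since the Poisson kernel of $z$ relative to $x$ is at least $ce^s$ on it.

There is a universal $D$ such that any arc subtending an angle at least $c$ from a point $z$ contains
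an endpoint of an axis passing within distance $D$ of $z$. Indeed, by invariance one may assume
$z\in F$. The endpoints of axes are dense, so finitely many axes serve for all such $z$ and all such
arcs.

Let $\gamma'$ be the ray from $x$ to this endpoint. At time $s$ it is within distance $D+1$ of the
axis, and the two have a common endpoint. The hyperbolic sine of its distance to the axis therefore
decays like $e^{-t}$. So $\gamma'$ is within distance $1/2$ of the axis from time $s+s_0$ on, where
$s_0$ depends only on $D$. Every ray making an angle at most $\frac16e^{-s-s_0-h}$ with $\gamma'$
belongs to $J$ and stays within distance $1/2$ of $\gamma'$ up to time $s+s_0+h$. This proves the
bound.

\medskip\noindent$\bullet$ \textsl{Step 3. Plain rays.}
If $\gamma$ is not plain, then $M_3(s,m-3)$ occurs for some integer $s\in[0,T]$. By (\ref{eq-marks})
this has probability at most $CTe^{-m}=C/k$.

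\medskip\noindent$\bullet$ \textsl{Step 4. Marked rays.}
Fix $j\in\{0,\dots,k-1\}$. Let $S_j$ be the number of integers
$s\in[j\ell+s_0,(j+1)\ell-m]$ for which $M_1(s,m)$ occurs. This range contains between $\ell/2$ and
$\ell$ integers, so (\ref{eq-marks}) gives
$$
\ee[S_j\,|\,\GG_{j\ell}]\ge c\,\ell e^{-m}=c/k^2 .
$$
Let $s\le s'$ be in this range, and put $h=\min(s'-s,m)$. The union of the atoms of $\GG_{s'}$ which
meet $M_1(s,h)$ contains $M_1(s,m)$ and is contained in $M_2(s,h)$. Conditioning first on $\GG_{s'}$
and then on $\GG_s$, we find
$$
\pp\big(M_1(s,m)\cap M_1(s',m)\,\big|\,\GG_{j\ell}\big)\le Ce^{-m-h}.
$$
Summing over $s$ and $s'$ gives
$\ee[S_j^2\,|\,\GG_{j\ell}]\le C\ell e^{-m}(1+\ell e^{-m})\le C/k^2$. By the Cauchy-Schwarz
inequality,
$$
\pp(S_j\ge1\,|\,\GG_{j\ell})\ge c/k^2 .
$$
Let $B_j$ be the union of the atoms of $\GG_{(j+1)\ell}$ which meet $\{S_j\ge1\}$. Successive
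conditioning gives $\pp(B_0\cap\dots\cap B_{k-1})\ge(c/k^2)^k$. On $B_j$, the segment
$\gamma([j\ell,(j+1)\ell])$ has a piece of length $m$ within distance $2$ of an axis. Every
subinterval of $[0,T]$ of length $2\ell$ contains one of the intervals $[j\ell,(j+1)\ell]$. Hence
$\gamma$ is marked on $\bigcap_jB_j$.
\end{proof}

The next lemma says that a plain segment can follow a marked one only for a short time.

\begin{lem}\label{lem-overlap}
Let $\gamma:[0,T]\to\hh$ be plain, let $\sigma$ be marked, and let $D\ge1$. Then the set
$\{t:d(\gamma(t),\sigma)\le D\}$ has diameter at most $2\ell+12D$.
\end{lem}

\begin{proof}
Suppose that it contains $s<t$ with $t-s>2\ell+12D$. Choose points of $\sigma$ within distance $D$ of
$\gamma(s)$ and of $\gamma(t)$. Parametrize the part of $\sigma$ between them by arclength
$a\in[0,L]$, so that $|L-(t-s)|\le2D$.

Let $w(a)$ be the hyperbolic sine of the signed distance from $\sigma(a)$ to the complete geodesic
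containing $\gamma$. In the hyperboloid model $w$ is a linear function of $\sigma(a)$, so $w''=w$.
Therefore
$$
|w(a)|\le(e^{-a}+e^{-(L-a)})\sinh D .
$$
For $3D+2\le a\le L-3D-2$, the point $\sigma(a)$ is thus within distance $1$ of a point of that
geodesic. This point is at distance at most $L-2D\le t-s$ from both $\gamma(s)$ and $\gamma(t)$, so it
belongs to $\gamma([s,t])$.

The above range of $a$ has length at least $t-s-8D-4\ge2\ell$. It therefore contains a piece of
$\sigma$ of length $m$ within distance $2$ of an axis. The two ends of that piece give two points of
$\gamma$ which are at least $m-2$ apart and within distance $3$ of the axis. The distance to an axis is
convex along geodesics, so the whole segment between them is within distance $3$ of it. This
contradicts the assumption that $\gamma$ is plain.
\end{proof}

\subsection{A flat Gaussian bundle}
Let $B\subset\hh$ be the closed ball of radius $3T$ centred at a point of $F$. The set
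$$
\Gamma_0=\{g\in\Gamma:gB\cap B\ne\emptyset\}
$$
is finite. Finitely generated linear groups are residually finite \cite{Mal}. Hence there is a
homomorphism from $\Gamma$ onto a finite group $G$ which is injective on $\Gamma_0$.

For an integer $N$ to be chosen later, let
$$
E=(\rr^G)^N,\qquad n=\dim E=|G|\,N .
$$
The group $G$, and hence $\Gamma$, acts orthogonally on $E$ by $N$ copies of the regular
representation. The diagonal action of $\Gamma$ on $\hh\times E$ is free, properly discontinuous and
isometric. We put
\begin{equation}\label{eq-bundle}
\XX=\Gamma\backslash(\hh\times E),\qquad V(x,\xi)=\tfrac12|\xi|^2+\mathrm{const},
\end{equation}
where the constant makes $\mu=e^{-V}dx$ a probability measure.

The stationary diffusion $(X_t)$ is the projection of $(\beta_t,\xi_t)$. Here $\beta$ is generated by
$\Delta$ on $\hh$ and starts uniformly in $F$, and $\xi$ is an independent stationary
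Ornstein-Uhlenbeck process in $E$ with covariance $e^{-|t-s|}\mathrm{Id}$.

\begin{lem}\label{lem-LSI}
Property (a) of Theorem \ref{thm-example} holds for (\ref{eq-bundle}), with $c_0$ independent of $G$
and $N$.
\end{lem}

\begin{proof}
Locally $\XX$ is a Riemannian product. The tensor $\mathrm{Ric}+\mathrm{Hess}\,V$ equals $-1$ on the
first factor and $+1$ on the second.

Let $f$ be a positive smooth function on $\XX$, bounded together with its gradient, and view it as an
invariant function on $\hh\times E$. Let $\mathfrak g$ be the standard Gaussian measure on $E$. The
function
$$
\bar f(x)=\Big(\int f(x,\xi)^2\,\mathfrak g(d\xi)\Big)^{1/2}
$$
is $\Gamma$-invariant, so it is a function on $\Sigma$. By the Cauchy-Schwarz inequality,
$|\nabla\bar f|^2\le\int|\nabla_xf|^2d\mathfrak g$.

The measure $\mathfrak g$ satisfies the log-Sobolev inequality with constant $1$ \cite{Gro}. The
normalized area $\pi_\Sigma$ of the closed surface $\Sigma$ satisfies it with some constant $c_\Sigma$
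\cite{Rot}. Thus
$$
\Ent_\mu(f^2)=\int_\Sigma\Ent_{\mathfrak g}\big(f(x,\cdot)^2\big)\,\pi_\Sigma(dx)
+\Ent_{\pi_\Sigma}(\bar f^2)\le2\max(1,c_\Sigma)\int|\nabla f|^2d\mu .
$$
The general case follows by approximation.
\end{proof}

Put $\delta=e^{-T}/4$. Call a nonempty set $K\subset E$ \emph{coherent} if
$$
|\eta|^2\le2n\quad\text{and}\quad\langle\eta,\eta'\rangle\ge3\delta n,\qquad\forall\,\eta,\eta'\in K .
$$
For $N$ large, any two points $\zeta,\zeta'$ within distance $1$ of the same coherent set satisfy
\begin{equation}\label{eq-coherent}
\langle\zeta,\zeta'\rangle\ge3\delta n-2\sqrt{2n}-1\ge2\delta n .
\end{equation}
Let $\mathcal C$ be the event that $\{\xi_t:t\le T\}$ is coherent and that
\begin{equation}\label{eq-orth}
\langle\xi_s,h\xi_t\rangle\le\delta n,\qquad\forall\,s,t\in[0,T],\ \forall\,h\in G\setminus\{e\}.
\end{equation}

\begin{lem}\label{lem-fibre}
For $N$ large, $\pp(\mathcal C)\ge1-1/T$. Moreover, on $\mathcal C$ the following holds for all
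$s,t\le T$ and $g,g'\in\Gamma_0$: if $g\xi_s$ and $g'\xi_t$ are within distance $1$ of the same
coherent set, then $g=g'$.
\end{lem}

\begin{proof}
The function $(s,t)\mapsto\langle\xi_s,h\xi_t\rangle$ is a sum of $N$ independent, identically
distributed, integrable random elements of $C([0,T]^2)$. In the regular representation every $h\ne e$
has trace zero. By the law of large numbers in this separable Banach space,
$$
\frac1n\langle\xi_s,h\xi_t\rangle\longrightarrow e^{-|t-s|}\,\mathbf 1_{h=e}\qquad(N\to\infty)
$$
in probability, uniformly in $s,t\le T$ and $h\in G$. Since $e^{-|t-s|}\ge4\delta$, we get
$\pp(\mathcal C)\to1$.

Under the hypothesis of the second assertion, (\ref{eq-coherent}) gives
$\langle\xi_s,g^{-1}g'\xi_t\rangle\ge2\delta n$. By (\ref{eq-orth}), $g$ and $g'$ have the same image
in $G$. The homomorphism is injective on $\Gamma_0$, so $g=g'$.
\end{proof}

\subsection{The family of observables}

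\begin{proof}[Proof of Theorem \ref{thm-example}]
We may assume $\vep\le1/T$. Let $\sigma$ be a marked segment starting in $F$, and let $\Omega_\sigma$
be its closed $r$-neighbourhood in $\hh$. The $1$-neighbourhood of $\Omega_\sigma$ is contained in $B$.
For a coherent set $K$, let $A_{\sigma,K}$ be the image of $\Omega_\sigma\times K$ in $\XX$, and put
$$
u_{\sigma,K}=\big(1-d(\cdot,A_{\sigma,K})\big)_+ .
$$
These functions are $1$-Lipschitz and take values in $[0,1]$. Let $\UU$ be a countable subfamily which
is dense for locally uniform convergence. By dominated convergence, the supremum (\ref{eq-Z}) over
$\UU$ equals the supremum over all the $u_{\sigma,K}$, along every continuous path. So we may work with
the full family.

By the definition of the quotient distance, $u_{\sigma,K}(X_t)>0$ implies that for some $g\in\Gamma$,
\begin{equation}\label{eq-lift}
d(g\beta_t,\Omega_\sigma)<1\quad\text{and}\quad d(g\xi_t,K)<1 .
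\end{equation}
If in addition $\beta_t\in B$, then $g\in\Gamma_0$.

\medskip\noindent$\bullet$ \textsl{Statement (a)} is Lemma \ref{lem-LSI}.

\medskip\noindent$\bullet$ \textsl{Statement (b).}
Fix $\eta\in K$. Apply (\ref{eq-lift}) at $t=0$, then (\ref{eq-coherent}) and the Gaussian tail bound.
Since $|\eta|^2\le2n$,
$$
\mu(u_{\sigma,K})\le\sum_{g\in\Gamma_0}\pp\big(\langle g\xi_0,\eta\rangle\ge2\delta n\big)
\le|\Gamma_0|\,e^{-\delta^2n}.
$$
Neither $\Gamma_0$ nor $\delta$ depends on $N$. We now fix $N$ so large that the right-hand side is at
most $\vep$ and that Lemma \ref{lem-fibre} applies.

\medskip\noindent$\bullet$ \textsl{Statement (c): the mean.}
Consider the event that $\mathcal C$ holds, $R\le r$ and $\gamma$ is plain. Apply Lemmas
\ref{lem-track} and \ref{lem-marks} conditionally on $\beta_0$, and Lemma \ref{lem-fibre}. They show
that the complement of this event has probability at most $C/k+2/T$.

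On the event, $\beta_t\in B$ for all $t\le T$. Fix $\sigma$ and $K$. Each $t\le T$ with
$u_{\sigma,K}(X_t)>0$ provides an element $g\in\Gamma_0$ satisfying (\ref{eq-lift}). By Lemma
\ref{lem-fibre}, \emph{this element is the same for all such $t$}. For these times
$$
d(g\gamma(t),\sigma)\le2r+1 .
$$
The segment $g\gamma$ is plain. By Lemma \ref{lem-overlap}, these times form a set of diameter at most
$2\ell+12(2r+1)\le C\ell$. This holds simultaneously for all $\sigma$ and $K$. Since
$T\mu(u_{\sigma,K})\le1$, we get $Z_T^*\le C\ell+1$ on the event. Elsewhere $Z_T^*\le T$. Hence
$\ee Z_T^*\le C_0T/k$.

\medskip\noindent$\bullet$ \textsl{Statement (c): the deviation.}
Consider now the event that $\mathcal C$ holds, $R\le r$ and $\gamma$ is marked. Given $\beta_0$, these
three conditions are independent, by Lemma \ref{lem-track} and the independence of $\beta$ and $\xi$.
The event therefore has probability at least
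$$
(1-1/T)^2(c/k^2)^k\ge k^{-3k}
$$
when $k_0$ is large. On it, take $\sigma=\gamma([0,T])$ and $K=\{\xi_t:t\le T\}$. Then
$u_{\sigma,K}(X_t)=1$ for all $t\le T$, and so $Z_T\ge T(1-\vep)\ge T-1$.
\end{proof}

\section{Consequences for moments and for path space}

\subsection{The optimal factor}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Put $k=\lfloor p/(3\log p)\rfloor$. For $p_0$ large one has $k\ge k_0$, $T\ge k^4$ and
$k^{-3k}\ge e^{-p}$. In the example of Theorem \ref{thm-example},
$$
\|Z_T\|_p\ge(T-1)/e\qquad\text{and}\qquad\ee Z_T^*\le C_0T/k .
$$
Since $T\ge p^4$, each of $\sqrt{pT}$, $p$ and $\log(p+T)$ is at most $CT/p\le CT/k$. The result
follows.
\end{proof}

\subsection{Transportation inequalities for the trajectory}
Let $\pp_T$ be the law of $(X_t)_{t\le T}$. Equip the space of paths with the distance
$$
d_T(x,y)=\int_0^T\min\big(d(x_t,y_t),1\big)\,dt ,
$$
and let $C_T$ be the best constant in Marton's inequality
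\begin{equation}\label{eq-path}
W_1^{d_T}(\qq,\pp_T)^2\le C_T\,H(\qq|\pp_T),\qquad\forall\,\qq .
\end{equation}
As $d_T\le T$, Pinsker's inequality gives $C_T\le T^2/2$ for every process. Concentration at the scale
of Theorem \ref{thm-GLWY} corresponds to $C_T=O(T)$.

\begin{cor}\label{cor-path}
There are universal constants $c,T_0>0$ with the following property. For every $T\ge T_0$, some
diffusion satisfying part (a) of Theorem \ref{thm-example}, and hence also $W_2I(c_0)$ and
$W_1I(c_0)$, has
$$
C_T\ge cT^2\qquad\text{and}\qquad\Var(Z_T)\ge cT^2
$$
for a family $\UU$ of $1$-Lipschitz functions with values in $[0,1]$.
\end{cor}

\begin{proof}
Fix an integer $k\ge\max(k_0,4C_0,2)$ and put $T_0=k^4$. In the example of Theorem
\ref{thm-example}, the event $A=\{Z_T\ge T-1\}$ has probability at least $k^{-3k}$, and
$Z_T-\ee Z_T\ge T/2$ on $A$. Thus $\Var(Z_T)\ge k^{-3k}T^2/4$.

Let $\qq$ be $\pp_T$ conditioned on $A$. Then $H(\qq|\pp_T)\le3k\log k$. The functional $Z_T$ is
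$1$-Lipschitz for $d_T$, so $W_1^{d_T}(\qq,\pp_T)\ge T/2$. By (\ref{eq-path}),
$C_T\ge T^2/(12k\log k)$.
\end{proof}

\begin{remarks}\
\begin{enumerate}[(i)]
\item The lower bound on $C_T$ persists for every larger distance, for instance
$\int_0^Td(x_t,y_t)\,dt$ or $\int_0^T\mathbf 1_{x_t\ne y_t}\,dt$.
\item For integer $T$, the proof of Theorem \ref{thm-example} is unchanged if the integrals in
(\ref{eq-Z}) are replaced by sums over integer times. The chain $(X_j)$ is reversible, with spectral
gap and hypercontractivity constants bounded in terms of $c_0$. Changing one coordinate of
$(X_1,\dots,X_T)$ changes the supremum by at most $1$, yet its variance is of order $T^2$. So the
mixing time in the bounded-differences inequality of \cite{Pau} cannot be replaced by any function of
these constants.
\end{enumerate}
\end{remarks}

\end{document}
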